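\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[margin=1.0in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\conc}{\operatorname{conc}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\eps}{\epsilon}

\title{A PTAS for Perishable Inventory Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study how to replenish a perishable product. A retailer orders stock in every period and faces independent demands from a known distribution. Each unit can be sold for $m$ periods and is then discarded. The retailer wants to minimize the long-run average cost of storage, unmet demand and waste.

The optimal policy for this classical model depends on the ages of all units in stock, and its dynamic program has dimension $m-1$. When $m$ is part of the input, the best approximation factor known to us is $2$.

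We give a deterministic Polynomial-Time Approximation Scheme for all lifetimes, all cost parameters and all explicitly tabulated demand distributions. The proof adapts an idea of DeHaan and Pashkovich from matroid Bayesian online selection: two runs of an optimal online policy that start close together stay close together, and this makes its decisions concentrated. In our setting, the optimal stock levels concentrate around a function of constantly many observations of the recent demand.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Consider a retailer whose product expires, such as a grocer or a blood bank. In each period the retailer orders fresh units, serves a random demand starting with the oldest units, and discards whatever has been in stock for $m$ periods. A small order risks a shortage today. A large order risks waste $m$ periods later.

For a product that never expires, it is optimal to restore the stock to the same level in every period. Such a rule is called a \emph{base-stock policy}. In 1975, Nahmias~\cite{Nahmias} and Fries~\cite{Fries} showed that for a perishable product the optimal order depends on how many units of each age are on hand. The resulting dynamic program has $m-1$ state variables. Much of the later literature develops heuristics to avoid solving it, see the survey~\cite{Survey}.

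The first worst-case guarantees are due to Chao, Gong, Shi and Zhang~\cite{Chao}. For independent and identically distributed demands, their balancing policy costs at most twice the optimum. The truncated balancing policy of Zhang, Ayer and White~\cite{ZAW} has the same factor, and we know of no better guarantee that holds for all instances. This leaves the following question. \emph{Can a retailer restricted to polynomial time come arbitrarily close to the optimal online policy, whatever the lifetime of the product?}

\subsection{Our Results}

We answer this question positively. Theorem~\ref{thm:main} gives a deterministic Polynomial-Time Approximation Scheme (PTAS) for the long-run average cost. If demand takes values in $\{0,\ldots,d\}$, our policy costs at most $1+\eps$ times the optimum. It computes each order in time $(md)^{\mathrm{poly}(1/\eps)}$ times a polynomial in the encoding length of the costs and probabilities. Unmet demand may be lost or backlogged.

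We place no condition on the shape of the demand distribution or on the ratios between the costs. In particular, storage may be free, and the optimal cost may come entirely from events whose probability is exponentially small in $m$.

Bu, Gong and Chao~\cite{Bu} proved that base-stock policies are asymptotically optimal in several regimes, including that of growing lifetime. Their bounds depend on the demand distribution and the costs. The lifetime from which they guarantee a factor $1+\eps$ therefore varies with the instance, so combining them with dynamic programming for small $m$ does not give a PTAS.

Our theorem is for the model with immediate delivery and identically distributed demands, with $m$ and $d$ counted in unary. We do not treat positive lead times or nonstationary demands.

\subsection{Our Techniques}

\subsubsection{Stability of Optimal Policies}
DeHaan and Pashkovich~\cite{DP} obtain a PTAS for laminar Bayesian online selection with left-to-right arrivals. Following Anari et al.~\cite{Anari}, they solve small parts of the instance optimally and combine the solutions. Their key step is an exchange inequality that is preserved by the Bellman recursion. It implies that two runs of an optimal policy which initially differ by one selection never differ by more than one, and concentration follows from this stability.

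We use the same approach. An exchange inequality shows that a small perturbation of the cumulative demand path causes only a small change in the optimal stock levels, see Lemma~\ref{lem:stable}. Over a window of time in which sums of demands are concentrated, the path can be approximated from a constant number of observations, see Lemma~\ref{lem:records}. We call these observations a \emph{sketch}. By stability, the optimal levels in the window are close to a function of the sketch and of the demands before the window. There are polynomially many sketches, so a convex program finds the best function of the sketch.

The one-period form of this stability is known in inventory theory. It goes back to~\cite{Nahmias,Fries}, and was derived from discrete convexity in~\cite{CPP,LiYu}. We prove the pathwise form that we need.

\subsubsection{Separating the Windows}
If sums of demands remain concentrated for half a lifetime, we can take windows of many lifetimes, and the interaction between windows is a small boundary effect. Otherwise the windows may be much shorter than a lifetime, so units from many windows are in stock together. Here we use the failure of concentration. We group the periods whose orders might be wasted into clusters. Anti-concentration implies that most clusters either are short or come from demand so low that our decisions have little relative effect on the waste. Short clusters usually lie within one window, and so the cost again separates, see Lemma~\ref{lem:separate}.

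\subsection{Further Related Work}

Base-stock policies for perishable products were analyzed by Cohen~\cite{Cohen} and Cooper~\cite{Cooper}. The pathwise recursion for waste behind Lemma~\ref{lem:formula} is standard in that line of work. Approximation algorithms with capacities and lead times appear in~\cite{ChaoLead}, and~\cite{Agentic} contains a recent account of simple policies and their guarantees.

Approximation schemes are known for stochastic inventory problems whose state has dimension one~\cite{Halman} and, with additive error, for states of fixed dimension~\cite{CDJ}. The lost-sales model with a long lead time also has a high-dimensional state. There, constant-order policies are asymptotically optimal~\cite{Goldberg,XG}.

\section{Problem Definition and Preliminaries}\label{sec:prelim}

An instance consists of a lifetime $m$, rational costs $h,p,\theta\ge0$, and rational probabilities $\Pr[D=j]$ for $j=0,\ldots,d$, where $d\ge1$. The demands $D_1,D_2,\ldots$ are independent copies of $D$.

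The retailer starts with no stock. In period $t$, knowing $D_1,\ldots,D_{t-1}$, the retailer orders a nonnegative real amount, which arrives at once. The demand $D_t$ is then served, oldest units first. Each unit of unmet demand is lost and costs $p$, and each unit left in stock costs $h$. Finally, the remaining units ordered in period $t-m+1$ are discarded at cost $\theta$ each.

The \emph{cost} of a policy is the limit superior of its expected average cost over the first $T$ periods. We write $\OPT$ for the infimum of this cost over all policies. If $m=1$ or $\theta=0$, the problem reduces to a single period, so we assume $m\ge2$ and $\theta>0$.

If the stock after ordering is $y$, the expected storage and shortage cost of the period is
\[
f_0(y):=h\,\E(y-D)^++p\,\E(D-y)^+ .
\]
Let $y^\circ$ be the least nonnegative minimizer of $f_0$, and let $f(y):=f_0(\min\{y,y^\circ\})$. The function $f$ is convex and nonincreasing, and $f\le f_0$.

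Put $[T]:=\{1,\ldots,T\}$ and
\[
S_t:=D_1+\cdots+D_t,\qquad A_t:=S_{t+m-1}-S_{t-1}.
\]
Thus $A_t$ is the total demand during the life of a unit ordered in period $t$. A \emph{level sequence} is a sequence $y=(y_t)$ of nonnegative random variables, where $y_t$ depends only on $D_1,\ldots,D_{t-1}$ and on randomness independent of the demands. We identify a number $z$ with the constant sequence.

Call a set of periods \emph{separated} if any two of its elements differ by at least $m$. For a finite set $I$ of periods, define
\[
\Psi(I,y):=\max\Big\{\sum_{t\in J}(y_t-A_t)\;:\;J\subseteq I\text{ is separated}\Big\}.
\]
This quantity is nonnegative, and it is convex and nondecreasing in $y$. As a function of $I$, it is nondecreasing and subadditive, and it is additive over sets at distance at least $m$ from each other. Define
\[
C_T(y):=\E\Big[\sum_{t=1}^T f(y_t)+\theta\,\Psi([T],y)\Big],\qquad V_T:=\inf_y C_T(y).
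\]
To \emph{follow} $y$ means to order, in each period $t$, the least amount that brings the stock to at least $\min\{y_t,y^\circ\}$. The next lemma allows us to work only with level sequences. Its proof is in the appendix.

\begin{lemma}\label{lem:formula}
The expected cost of following $y$ for the first $T$ periods is at most $C_T(y)$. Moreover, $\limsup_{T}V_T/T\le\OPT$.
\end{lemma}

The lemma also holds when unmet demand is backlogged at cost $p$ per unit and period, and hence so do all our results.

For a random variable $X$, let $\conc(X,\lambda):=\sup_a\Pr[a\le X\le a+\lambda]$. Adding an independent variable to $X$ cannot increase this value. We use the Kolmogorov--Rogozin inequality.

\begin{proposition}[\cite{Rogozin}]\label{prop:KR}
There is an absolute constant $C_0\in\mathbb N$ such that for independent $X_1,\ldots,X_N$ and $0<\lambda\le\Lambda$,
\[
\conc\Big(\sum_{i}X_i,\Lambda\Big)\le C_0\,\frac{\Lambda}{\lambda}\Big(\sum_{i}\big(1-\conc(X_i,\lambda)\big)\Big)^{-1/2}.
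\]
\end{proposition}

\section{Perishable Inventory with Arbitrary Lifetime}\label{sec:PTAS}

\subsection{Warm-Up: A Constant-Factor Estimate}

We first determine $\OPT$ up to a constant factor. An \emph{epoch} is a set of $m$ consecutive periods. Let
\[
M:=\min\{A_1,\ldots,A_m\},\qquad g(z):=\frac{\theta}{m}\,\E(z-M)^+ .
\]
A separated set meets each epoch at most once. Hence, if a fixed set $I$ is covered by $k$ epochs, then
\begin{equation}\label{eq:upper}
\theta\,\E\Psi(I,z)\le km\,g(z).
\end{equation}

For a lower bound, we charge waste to periods using only demands that the retailer has not yet seen. For $0\le k<m$, define
\[
L_t^k(z):=\big(\min\{z,A_{t+1},\ldots,A_{t+k}\}-A_t\big)^+ .
\]
This is the length of the interval of thresholds $a\le z$ for which $t$ is the last period $s\in\{t,\ldots,t+k\}$ with $A_s<a$. It depends only on $D_t,D_{t+1},\ldots$, so it is independent of $y_t$.

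Consider an epoch with last period $e$, and take $k=e-t$ for each of its periods $t$. The corresponding intervals partition $(\min_t A_t,z]$. Since $L_t^k(z)$ is nonincreasing in $k$ and its law does not depend on $t$, we obtain
\begin{equation}\label{eq:L}
\theta\,\E L_t^{m-1}(z)\le\frac{\theta}{m}\sum_{k=0}^{m-1}\E L_t^k(z)=g(z).
\end{equation}

\begin{lemma}\label{lem:lower}
For every level sequence $y$ and every $z\ge0$,
\[
\theta\,\E\Psi([T],y)\ge\frac{g(z)}2\sum_{t=1}^T\Pr[y_t\ge z].
\]
\end{lemma}
\begin{proof}
Partition the integers into epochs with an independent, uniformly random offset. Take an epoch $E$ with last period $e$, and let $X:=\{t\in E\cap[T]:y_t\ge z\}$. If $X$ is nonempty, the disjointness of the above intervals gives
\[
\sum_{t\in X}L_t^{e-t}(z)\le\big(z-\min_{t\in X}A_t\big)^+\le\Psi(E\cap[T],y).
\]
The values $\Psi(E\cap[T],y)$ sum to at most $\Psi([T],y)$ over the odd epochs, and likewise over the even epochs. For each fixed $t$, the value $e-t$ is uniform on $\{0,\ldots,m-1\}$. Taking expectations and using~\eqref{eq:L} proves the lemma.
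\qed\end{proof}

The function $g$ is continuous, nondecreasing and unbounded, and $g(0)=0$. So there is a point $z^*\ge0$ with $f(z^*)=g(z^*)$. We denote this common value by $B$.

\begin{corollary}\label{cor:B}
If $m$ divides $T$, then $BT/2\le V_T\le C_T(z^*)\le 2BT$. In particular, $B\le2\,\OPT$.
\end{corollary}
\begin{proof}
The upper bound follows from~\eqref{eq:upper}. For the lower bound, note that $f(y_t)\ge B$ whenever $y_t<z^*$, and apply Lemma~\ref{lem:lower} with $z=z^*$. The last claim follows from Lemma~\ref{lem:formula}.
\qed\end{proof}

If $B=0$, then following $z^*$ is optimal. From now on we assume $B>0$.

\subsection{Convex Programming Formulation and Algorithm}

\subsubsection{The Range of Levels}
Fix $\eps\le1/10$ such that $1/\eps$ is an integer, and put $\gamma:=\eps^4$. Let $z_-$ be the least $z\ge0$ with $f(z)\le B/\eps$, and let $z_+$ satisfy $g(z_+)=B/\eps$. Then $z_-\le z^*<z_+$, and so
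\begin{equation}\label{eq:ends}
f(z_-)\le B/\eps,\qquad f(z_+)\le B,\qquad g(z_-)\le B,\qquad g(z_+)=B/\eps.
\end{equation}
Define
\[
w:=z_+-z_-,\qquad \bar z:=z_+-\eps^2w/2 .
\]
Our policy uses levels in $[0,\bar z]$, and it measures the fluctuations of demand against $w$.

\subsubsection{Concentrated and Dispersed Instances}
Call the instance \emph{dispersed} if some positive integer $n\le m/2$ satisfies
\begin{equation}\label{eq:dispersed}
\conc(S_n,2w/\gamma)\le\gamma .
\end{equation}
In this case let $n$ be the least such integer, and put $H:=n/\gamma$. Otherwise call the instance \emph{concentrated}, and put $n:=\lfloor m/2\rfloor+1$ and $H:=m/\gamma$. In both cases,
\begin{equation}\label{eq:H}
\conc(S_{n-1},2w/\gamma)>\gamma,\qquad H\le 2n/\gamma,\qquad H\le m/\gamma .
\end{equation}

We partition the periods into consecutive \emph{windows} of length $H$. Next we define a set $G$ of \emph{good} periods, which are the periods whose waste the algorithm takes into account. For a concentrated instance, $G$ consists of all periods except the last $m$ of each window.

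For a dispersed instance, call a period $t$ \emph{risky} if $A_t<\bar z$. List the risky periods in increasing order, and cut the list wherever two consecutive entries differ by at least $m$. We call the pieces \emph{clusters}. A cluster is \emph{short} if any two of its periods differ by less than $n$, and \emph{long} otherwise. We let $G$ be the union of all short clusters that lie within a single window. This set depends on the demands but not on the policy.

In both cases, good periods from different windows differ by at least $m$. Hence $\Psi$ is additive over the good parts of the windows.

\subsubsection{Sketches}
Define
\[
\eta:=\frac{\gamma\eps^2w}{8},\qquad N:=(160\,C_0)^2\eps^{-28},\qquad K:=\frac{8N}{\gamma\eps^2},\qquad b:=\max\Big\{1,\Big\lfloor\frac{n-1}N\Big\rfloor\Big\}.
\]
Let $c_j$ be a median of $S_j$, with $c_0=0$.

Within each window we keep records as follows. Initially, $r$ is the last period before the window. After observing the demand of period $u$, we check whether
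\[
u-r=b\qquad\text{or}\qquad |S_u-S_r-c_{u-r}|>\eta .
\]
If so, we write the \emph{record} $(u,S_u-S_r)$ and set $r:=u$.

The \emph{sketch} $\sigma_t$ is the list of records written in the current window before period $t$, cut off after $K+1$ entries. It is \emph{full} if it has $K+1$ entries. There are at most $(1+H(Hd+1))^{K+1}$ sketches for a window, which is polynomially many because $K$ depends only on $\eps$.

\subsubsection{Algorithm}
At the start of a window $I$, we introduce a variable $Y(t,\sigma)\in[0,\bar z]$ for each $t\in I$ and each sketch $\sigma$. Writing $y_t:=Y(t,\sigma_t)$, we consider the program
\begin{equation}\label{eq:CP}\tag{CP}
\text{minimize}\quad \E\Big[\sum_{t\in I}f(y_t)+\theta\,\Psi(G\cap I,y)\;\Big|\;\text{the demands before }I\Big].
\end{equation}

\begin{algorithm}[H]
\caption{ALG$(m,h,p,\theta,D,\eps)$}\label{alg}
Compute $z^*$ and $B$. If $B=0$, follow $z^*$ forever\;
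Compute $\bar z$, $w$, $n$, $H$ and the parameters of the sketches\;
\For{each window $I$, in order}{
Solve~\eqref{eq:CP} to additive error $\eps BH$, obtaining $Y$\;
Follow the levels $Y(t,\sigma_t)$ for $t\in I$\;
}
\end{algorithm}

We prove the following lemma in the appendix.

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg} can be implemented deterministically. Its time per period is $(md)^{\mathrm{poly}(1/\eps)}$ times a polynomial in the encoding length of the costs and probabilities.
\end{lemma}

\subsection{Analysis}

Throughout the analysis, $T$ is a multiple of $mH$. Terms written as $O(1)$ may depend on the instance and on $\eps$, but not on $T$. The expected objectives of~\eqref{eq:CP}, summed over the windows in $[T]$, give
\[
\widehat C_T(y):=\E\Big[\sum_{t=1}^Tf(y_t)+\theta\,\Psi(G\cap[T],y)\Big].
\]
We first bound the loss from replacing $C_T$ by $\widehat C_T$, and then the loss from using sketches.

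\subsubsection{Losses from Separating the Windows}
The waste ignored by $\widehat C_T$ can be a large part of the total cost. However, it is nearly the same for all level sequences that we need to compare. Let
\[
\rho_T:=\theta\,\E\Psi([T]\setminus G,\bar z).
\]

\begin{lemma}\label{lem:separate}
Every level sequence $y$ with values in $[0,\bar z]$ satisfies $C_T(y)\le\widehat C_T(y)+\rho_T$. If in addition $C_T(y)\le3BT$, then
\[
\widehat C_T(y)+\rho_T\le C_T(y)+106\,\eps BT+O(1).
\]
\end{lemma}
\begin{proof}
The first claim follows from subadditivity and monotonicity of $\Psi$. For a concentrated instance, $[T]\setminus G$ consists of $T/H$ epochs. So~\eqref{eq:upper} and~\eqref{eq:ends} give $\rho_T\le\gamma TB/\eps$. As $\widehat C_T(y)\le C_T(y)$, the second claim follows.

Now let the instance be dispersed, and let $R$ be the set of risky periods in $[T]\setminus G$. Periods that are not risky contribute nothing to $\Psi$ at levels up to $\bar z$, and distinct clusters are at distance at least $m$. Therefore
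\[
\widehat C_T(y)+\rho_T-C_T(y)=\theta\,\E\big[\Psi(R,\bar z)-\Psi(R,y)\big].
\]

We start with some estimates. Put $q:=\Pr[M<\bar z]$ and $q':=\Pr[M<z_--w/\gamma]$. The definition of $g$ gives
\[
g(z_+)\ge\frac{\theta q}{m}\cdot\frac{\eps^2w}2,\qquad g(z_-)\ge\frac{\theta q'}m\cdot\frac w\gamma,\qquad g(z_+)-g(z_-)\le\frac{\theta w}m .
\]
By~\eqref{eq:ends}, the last inequality implies $\theta w/m\ge B$, and we obtain
\begin{equation}\label{eq:q}
\frac{\theta wq}m\le\frac{2B}{\eps^3},\qquad \frac{\theta wq'}m\le\gamma B,\qquad q'\le\gamma .
\end{equation}

Let $P$ be a set of at most $\lceil m/2\rceil$ consecutive periods, the first of which is $s$. Since $n\le m/2$, every sum $A_t$ with $t\in P$ contains the $n$ demands $D_{s+m-n},\ldots,D_{s+m-1}$. By~\eqref{eq:dispersed},
\begin{equation}\label{eq:band}
\Pr\Big[z_--w/\gamma\le\min_{t\in P}A_t\le z_+\;\Big|\;\text{all other demands}\Big]\le\gamma .
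\end{equation}
Splitting an epoch into two such sets shows that $q\le q'+2\gamma\le3\gamma$.

Partition $[T]$ into $T/m$ epochs. We pass from $\Psi(R,\bar z)$ to $\Psi(R,y)$ in three steps.

\medskip\noindent\textbf{Step 1: lowering the level to $z_-$.}
The difference $\Psi(R,\bar z)-\Psi(R,z_-)$ is at most $w$ times the largest size of a separated subset of $R$. This size is at most the number of epochs that meet a long cluster, plus the number of short clusters that start in $[T]$ and cross a window boundary.

Consider an epoch $E$ other than the first two, and extend it by $2m$ periods on each side to a set $E'$. Suppose that $t\in E$ belongs to a long cluster. Either this cluster lies within distance less than $n$ of $t$, or it has a period whose distance from $t$ is in $[n,n+m)$. In both cases $E'$ contains two risky periods at distance at least $n$.

Let $\tau$ be the first risky period in $E'$. It exists with probability at most $5q$, and the event $\{\tau=t\}$ is determined by $D_1,\ldots,D_{t+m-1}$. Given $\tau$, split the periods of $E'$ from $\tau+n$ onwards into at most ten sets $P$ as in~\eqref{eq:band}. For each of them, the $n$ common demands have indices at least $\tau+m$. So~\eqref{eq:band} applies conditionally on $\tau$.

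If one of these sets contains a risky period, then either the event in~\eqref{eq:band} occurs for that set, or $A_t<z_--w/\gamma$ for some $t\in E'$. Hence
\[
\Pr[E\text{ meets a long cluster}]\le50\gamma q+5q'.
\]

The probability that a cluster starts in period $t$ is the same for all $t\ge m$. At most one cluster starts in any epoch, so this probability is at most $q/m$. A short cluster that crosses a boundary starts in one of the last $n=\gamma H$ periods of a window. The expected number of these clusters is therefore at most $\gamma Tq/m+O(1)$. By~\eqref{eq:q},
\[
\theta\,\E\big[\Psi(R,\bar z)-\Psi(R,z_-)\big]\le\frac{\theta wT}m(51\gamma q+5q')+O(1)\le(102\eps+5\gamma)BT+O(1).
\]

\medskip\noindent\textbf{Step 2: keeping one period from each cluster.}
Let $X$ range over the nonempty intersections of clusters with $R$, and put
\[
\Phi:=\sum_X\max_{t\in X}(z_--A_t)^+ .
\]
Let $J$ be a separated set attaining $\Psi(R,z_-)$. The first elements of $J$ in their respective clusters contribute at most $\Phi$.

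Any other $t\in J$ has a period $s\le t-m$ in its cluster, so there is a risky period in $(t-2m,t-m]$. Let $E$ be the epoch containing $t$, and let $\tau$ be the first risky period in the two preceding epochs. Then $\tau$ exists and $t\ge\tau+m$.

For a fixed epoch $E$, the period $\tau$ exists with probability at most $2q$. Conditioning on $\tau$ does not change the law of the demands from $\tau+m$ onwards. Since $J$ has at most one element in $E$, the expected contribution of such an element is at most $2q\,\E(z_--M)^+$. Summing over the epochs gives
\[
\theta\,\E\big[\Psi(R,z_-)-\Phi\big]\le2qT\,g(z_-)\le6\gamma BT .
\]

\medskip\noindent\textbf{Step 3: passing from $z_-$ to $y$.}
The contribution of $X$ to $\Phi$ is the length of the interval $(\min_{t\in X}A_t,z_-]$. Assign each threshold $a$ in this interval to the last $t\in X$ with $A_t<a$.

If $y_t\ge z_-$, then $0\le z_--a<y_t-A_t\le\Psi(X,y)$. So the thresholds assigned to all such periods have total length at most $\Psi(X,y)$.

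Suppose next that $a$ is assigned to a period $t\le T-m$. No $s\in(t,t+m)$ has $A_s<a$, since such a period would be risky and would belong to $X$. So the thresholds assigned to $t$ have total length at most $L_t^{m-1}(z_-)$. Each of the last $m$ periods receives length at most $z_-$. Thus
\[
\Phi\le\Psi(R,y)+\sum_{t\le T:\;y_t<z_-}L_t^{m-1}(z_-)+mz_- .
\]
Whenever $y_t<z_-$ we have $f(y_t)>B/\eps$. So $C_T(y)\le3BT$ implies $\sum_{t\le T}\Pr[y_t<z_-]\le3\eps T$. By independence, \eqref{eq:L} and~\eqref{eq:ends},
\[
\theta\,\E\big[\Phi-\Psi(R,y)\big]\le3\eps BT+O(1).
\]
Adding the three steps and using $11\gamma\le\eps$ completes the proof.
\qed\end{proof}

\subsubsection{Losses from Using Sketches}
We rely on two lemmas, whose proofs we postpone. The first says that an optimal policy is stable. The second says that sketches are rarely full.

\begin{lemma}\label{lem:stable}
There are functions $\pi_t:\mathbb R^{t-1}\to[0,\infty)$, $t\in[T]$, with the following properties.
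\begin{itemize}
\item The levels $y^*_t:=\pi_t(S_1,\ldots,S_{t-1})$ satisfy $C_T(y^*)=V_T$.
\item If $s,s'\in\mathbb R^{t-1}$ agree in their first $r$ coordinates, where $0\le r<t$, then
\[
|\pi_t(s)-\pi_t(s')|\le4\Big\lceil\frac{t-r}m\Big\rceil\,\|s-s'\|_\infty .
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:records}
In each window, the probability that more than $K$ records are written is at most $\eps^2$.
\end{lemma}

Call a level sequence \emph{sketch-based} if its values lie in $[0,\bar z]$ and each $y_t$ is a function of $\sigma_t$ and of the demands before the current window.

\begin{lemma}\label{lem:sketch}
There is a sketch-based level sequence $y''$ such that
\[
\widehat C_T(y'')+\rho_T\le V_T+114\,\eps BT+O(1).
\]
\end{lemma}
\begin{proof}
We start with $y^*$ from Lemma~\ref{lem:stable} and put $\tilde y_t:=\min\{y_t^*,z_+\}$. Lemma~\ref{lem:lower} and Corollary~\ref{cor:B} give
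\[
\sum_{t\le T}\Pr[y_t^*\ge z_+]\le2V_T/g(z_+)\le4\eps T .
\]
Since $f(z_+)\le B$ and $\Psi$ is monotone, we have $C_T(\tilde y)\le V_T+4\eps BT$.

Next, we run the optimal policy on an approximate path. Fix a period $t$. For $u$ before the window of $t$, put $\hat S_u:=S_u$. For $u<t$ in the window, put $\hat S_u:=S_r+c_{u-r}$, where $r$ has the value it takes after period $u$ is processed. The rule for writing records ensures $|\hat S_u-S_u|\le\eta$. Let $\hat y_t:=\pi_t(\hat S_1,\ldots,\hat S_{t-1})$. By Lemma~\ref{lem:stable} and $H\le m/\gamma$,
\[
|\hat y_t-y_t^*|\le4\eta/\gamma=\eps^2w/2 .
\]

To absorb this error, we move the levels slightly towards the middle of $[z_-,z_+]$. Define
\[
y'_t:=(1-\eps^2)\min\{\hat y_t,z_+\}+\eps^2\,\frac{z_-+z_+}2 .
\]
Then $0\le y'_t\le\bar z$, and on every demand path
\[
(1-\eps^2)\tilde y_t+\eps^2z_-\;\le\; y'_t\;\le\;(1-\eps^2)\tilde y_t+\eps^2z_+ .
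\]
We use the left inequality in $f$ and the right inequality in $\Psi$. By convexity, \eqref{eq:upper} and~\eqref{eq:ends},
\[
C_T(y')\le C_T(\tilde y)+\eps^2T\big(f(z_-)+g(z_+)\big)\le V_T+6\eps BT\le3BT .
\]
Hence Lemma~\ref{lem:separate} applies, and
\begin{equation}\label{eq:yprime}
\widehat C_T(y')+\rho_T\le V_T+112\,\eps BT+O(1).
\end{equation}

Finally, let $F$ be the set of periods in $[T]$ whose sketch is full. Put $y''_t:=z_-$ for $t\in F$, and $y''_t:=y'_t$ otherwise. A sketch that is not full contains all records of the window so far, so $y''$ is sketch-based.

By Lemma~\ref{lem:records}, this change raises the expected sum of the terms $f(y_t)$ by at most $\eps^2Tf(z_-)\le\eps BT$. It raises the waste term of $\widehat C_T$ by at most $\theta\,\E\Psi(G\cap F,z_-)$. We claim that the latter is at most $\eps^2BT$. Note that $F$ meets each window in a final segment, and that the event $\{t\in F\}$ is determined by the demands before $t$.

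\textbf{Concentrated instances.} In a window that meets $F$, condition on its first period in $F$. The demands from that period onwards keep their law, and the rest of the window is covered by $H/m$ epochs. By~\eqref{eq:upper} and Lemma~\ref{lem:records}, each window contributes at most $\eps^2Hg(z_-)\le\eps^2HB$.

\textbf{Dispersed instances.} Each cluster $X\subseteq G$ lies in one window, so $X\cap F$ is a final segment of $X$. Assign each threshold $a\le z_-$ to the last period $t\in X\cap F$ with $A_t<a$, if there is one. No $s\in(t,t+m)$ then has $A_s<a$, and so
\[
\Psi(X\cap F,z_-)\le\sum_{t\in X\cap F}L_t^{m-1}(z_-).
\]
By independence, \eqref{eq:L} and Lemma~\ref{lem:records}, the total contribution is at most $\eps^2Tg(z_-)\le\eps^2BT$.

This proves the claim. Thus $\widehat C_T(y'')\le\widehat C_T(y')+2\eps BT$, and the lemma follows from~\eqref{eq:yprime}.
\qed\end{proof}

\subsubsection{Properties of Optimal Online Policies}
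We now prove stability. Inequality~\eqref{eq:exchange} below has the role that the odd--even inequality has in~\cite{DP}. Its proof is the usual lattice argument, as in~\cite{Topkis,CPP}.

\begin{proof}[of Lemma~\ref{lem:stable}]
We pass to cumulative coordinates. Put $Z_0:=0$ and $Q_t:=0$ for $t\le0$, and let
\begin{equation}\label{eq:dynamics}
Q_t:=Z_{t-1}+y_t,\qquad Z_t:=\max\{Z_{t-1}+D_t,\;Q_{t-m+1}\}.
\end{equation}
The difference $W_t:=Z_t-S_t$ vanishes for $t<m$ and satisfies
\begin{equation}\label{eq:recursion}
W_{t+m-1}=\max\{W_{t+m-2},\;W_{t-1}+y_t-A_t\}.
\end{equation}
By induction, $W_{t+m-1}=\Psi([t],y)$. So minimizing $C_T$ is the same as minimizing $\E[\sum_{t\le T}f(Q_t-Z_{t-1})+\theta Z_{T+m-1}]$ subject to $Q_t\ge Z_{t-1}$.

The state in period $t$ is $x=(Q_{t-m+1},\ldots,Q_{t-1},Z_{t-1})$. We define the dynamic program for all $x\in\mathbb R^m$. Let $U_{T+1}(x)$ be the expectation of $\theta Z_{T+m-1}$ when the state in period $T+1$ is $x$. For $t\le T$, let
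\begin{align*}
\Gamma_t(x,Q)&:=f(Q-x_m)+\E\,U_{t+1}\big(x_2,\ldots,x_{m-1},Q,\max\{x_m+D,x_1\}\big),\\
U_t(x)&:=\min_{Q\ge x_m}\Gamma_t(x,Q).
\end{align*}
Write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum. We show by backward induction that
\begin{enumerate}
\item[(a)] $U_t$ is nondecreasing;
\item[(b)] $U_t(x+a\mathbf 1)=U_t(x)+\theta a$ for all $a\in\mathbb R$;
\item[(c)] $U_t(x\vee x')+U_t(x\wedge x')\le U_t(x)+U_t(x')$.
\end{enumerate}
For fixed demands, $Z_{T+m-1}$ has the form $\max_i(x_i+a_i)$ with constants $a_i$. This gives the three properties for $U_{T+1}$.

Suppose that they hold for $U_{t+1}$. By (a) and (b), this function is continuous. Also, $\Gamma_t(x,Q)$ is nondecreasing in $Q$ for $Q\ge x_m+y^\circ$. So the minimum defining $U_t(x)$ has a least minimizer $\varphi_t(x)$. Property (a) for $U_t$ holds because lowering $x$ enlarges the feasible set and does not increase $\Gamma_t$. Shifting $x$ and $Q$ together gives (b), and also $\varphi_t(x+a\mathbf1)=\varphi_t(x)+a$.

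For feasible pairs $(x,Q)$ and $(x',Q')$, their maximum and minimum are feasible, and we claim that
\begin{equation}\label{eq:exchange}
\Gamma_t(x\vee x',Q\vee Q')+\Gamma_t(x\wedge x',Q\wedge Q')\le\Gamma_t(x,Q)+\Gamma_t(x',Q').
\end{equation}
The two arguments of $f$ on the left lie between those on the right and have the same sum. So the terms with $f$ satisfy the inequality by convexity. For fixed $D$, the successor state of the maximum pair is the maximum of the two original successors. The successor of the minimum pair is at most their minimum. So the remaining terms satisfy the inequality by (a) and (c) for $U_{t+1}$.

Taking $Q=\varphi_t(x)$ and $Q'=\varphi_t(x')$ in~\eqref{eq:exchange} proves (c) for $U_t$. When $x\le x'$, the same choice shows that $Q\wedge Q'$ is a minimizer for $x$, and hence that $\varphi_t(x)\le\varphi_t(x')$. Since $x\le x'+\|x-x'\|_\infty\mathbf1$ for arbitrary $x$ and $x'$, we conclude that
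\begin{equation}\label{eq:nonexpansive}
|\varphi_t(x)-\varphi_t(x')|\le\|x-x'\|_\infty .
\end{equation}

Given $s\in\mathbb R^{t-1}$, put $s_0:=0$. Run~\eqref{eq:dynamics} with the possibly negative demands $s_u-s_{u-1}$, choosing each $Q_u$ by $\varphi_u$, and let $\pi_t(s):=Q_t-Z_{t-1}$. On the true path, these levels are optimal.

Now compare the runs on $s$ and $s'$. Put $\delta:=\|s-s'\|_\infty$ and $\Delta_u:=\max_{v\le u}|Q_v-Q'_v|$, so that $\Delta_u=0$ for $u\le r$. The identity
\[
Z_u-s_u=\max\{Z_{u-1}-s_{u-1},\;Q_{u-m+1}-s_u\}
\]
shows by induction that $Z_u-s_u$ and $Z'_u-s'_u$ differ by at most $\Delta_{u-m+1}+\delta$. Therefore $|Z_{u-1}-Z'_{u-1}|\le\Delta_{u-m}+2\delta$. By~\eqref{eq:nonexpansive},
\[
\Delta_u\le\max\{\Delta_{u-1},\;\Delta_{u-m}+2\delta\}.
\]
It follows that both $|Q_t-Q'_t|$ and $|Z_{t-1}-Z'_{t-1}|$ are at most $2\delta\lceil(t-r)/m\rceil$, which proves the lemma.
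\qed\end{proof}

\subsubsection{Concentration Within a Window}

\begin{proof}[of Lemma~\ref{lem:records}]
Continue the rule for writing records beyond the end of the window. The records split time into independent and identically distributed segments. Call a segment \emph{complete} if it has length $b$. We claim that each segment is complete with probability at least $2/3$. This is clear if $b=1$, so assume $b\ge2$, in which case $Nb\le n-1$.

Put $\lambda:=\eta/5$. Suppose that $\conc(S_j,\lambda)<3/4$ for some $j\le b$. Applying Proposition~\ref{prop:KR} to $N$ independent copies of $S_j$ gives
\[
\conc(S_{n-1},2w/\gamma)\le\conc(S_{Nj},2w/\gamma)\le\frac{20\,C_0\,w}{\gamma\eta\sqrt N}=\gamma,
\]
which contradicts~\eqref{eq:H}. An interval of probability at least $3/4$ contains every median. Hence
\[
\Pr\big[|S_j-c_j|\le\lambda\big]\ge3/4\qquad\text{for }0\le j\le b .
\]
The three corresponding events for $S_j$, $S_b-S_j$ and $S_b$ have a common outcome. So $|c_j+c_{b-j}-c_b|\le3\lambda$.

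If the first segment has length $j<b$, then $|S_j-c_j|>5\lambda$. With conditional probability at least $3/4$ we also have $|S_b-S_j-c_{b-j}|\le\lambda$, and then $|S_b-c_b|>\lambda$. The last event has probability at most $1/4$. So the segment is incomplete with probability at most $1/3$, as claimed.

We have $n\le N(b+1)\le2Nb$. By~\eqref{eq:H}, a window contains at most $H/b\le4N/\gamma$ complete segments. The expected number of records in it is therefore at most $\frac32(4N/\gamma+1)\le8N/\gamma=\eps^2K$. Markov's inequality finishes the proof.
\qed\end{proof}

\subsubsection{Putting Everything Together}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg} has long-run average cost at most $(1+230\eps)\,\OPT$. Hence perishable inventory control with arbitrary lifetime admits a deterministic PTAS, with the running time stated in Lemma~\ref{lem:time}.
\end{theorem}
\begin{proof}
Let $y$ be the level sequence of the algorithm, which does not depend on $T$. For a multiple $T$ of $mH$, take $y''$ from Lemma~\ref{lem:sketch}. Given the demands before a window, $y''$ defines a feasible solution of~\eqref{eq:CP} for that window. Taking expectations and summing over the windows gives
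\[
\widehat C_T(y)\le\widehat C_T(y'')+\eps BT .
\]
By the first part of Lemma~\ref{lem:separate} and by Lemma~\ref{lem:sketch},
\[
C_T(y)\le\widehat C_T(y)+\rho_T\le V_T+115\,\eps BT+O(1).
\]
Costs are nonnegative, so restricting $T$ to multiples of $mH$ does not change the long-run average. By Lemma~\ref{lem:formula} and Corollary~\ref{cor:B}, the cost of the algorithm is at most $\OPT+115\,\eps B\le(1+230\eps)\,\OPT$.
\qed\end{proof}

\appendix

\section{Proofs from Section~\ref{sec:prelim}}

\begin{proof}[of Lemma~\ref{lem:formula}]
Consider any policy. Let $v_t$ be its stock after ordering in period $t$, and let $W_t$ be the total amount discarded by the end of period $t$. Then $W_t=0$ for $t<m$.

The $v_t$ units present in period $t$ are sold before any later unit. They are also the only units that can be discarded in periods $t,\ldots,t+m-1$, and all of them that remain are discarded in the last of these periods. The amount discarded in period $t+m-1$ is therefore
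\[
\big(v_t-A_t-(W_{t+m-2}-W_{t-1})\big)^+ .
\]
This is recursion~\eqref{eq:recursion} with $v$ in place of $y$, so $W_{T+m-1}=\Psi([T],v)$. As $f\le f_0$, the expected cost of the first $T+m-1$ periods is at least $C_T(v)\ge V_T$. This proves the second claim.

Now suppose that the policy follows $y$, and put $a_t:=\min\{y_t,y^\circ\}$. By induction, $a_t\le v_t\le y^\circ$, so $f_0(v_t)\le f(y_t)$. If $v_t>a_t$, then nothing is ordered in period $t$, and nothing is discarded in period $t+m-1$. The displayed expression therefore keeps its value when $v_t$ is replaced by $a_t$. Hence
\[
W_T\le W_{T+m-1}=\Psi([T],a)\le\Psi([T],y),
\]
which proves the first claim.

With backlogging, let $v_t$ be the stock minus the backlog after ordering. The same formulas hold. A negative $v_t$ can be replaced by $0$ without increasing $f$ or changing $\Psi$, so both claims remain valid.
\qed\end{proof}

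\section{Proofs from Section~\ref{sec:PTAS}}

\begin{proof}[of Lemma~\ref{lem:time}]
We first describe how to compute exactly with the overlapping sums $A_t$. Arrange $km$ consecutive periods in $k$ rows of length $m$, and measure cumulative demand from the start of the first row. Enumerate the cumulative demands at the starts of the rows. Then scan the columns from left to right, keeping the current cumulative demand of every row.

This is a dynamic program with $(kmd+1)^{O(k)}$ states. The weight of a transition is the product of the probabilities of the $k$ demands in the column. Demands that have already been observed are fixed and have weight one. At the end, we keep only the outcomes in which each row ends at the value enumerated for the start of the next row. Every demand path is then counted once, with its probability. Each $A_t=S_{t+m-1}-S_{t-1}$ is the difference of two entries in one column, so it is available during the scan.

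With $k=2$ and a running minimum, this gives the law of $M$. The functions $f$ and $g$ are piecewise linear with integer breakpoints, so $z^*$, $B$, $z_-$ and $z_+$ can be computed exactly. The laws of the sums $S_j$ are obtained by convolution, and they determine $n$ and the medians $c_j$.

Next we evaluate the objective of~\eqref{eq:CP} at a rational vector $Y$. It involves only the demands from $m$ periods before the window $I$ to $2m$ periods after it. So $k=1/\gamma+4$ rows suffice. We enumerate the sketch of the last period of $I$. It determines all levels $y_t$ for $t\in I$. Consistency with this sketch is a list of conditions on individual cumulative demands, which we check during the scan. It remains to account for $\Psi(G\cap I,y)$.

\textbf{Concentrated instances.} The values $\psi_t:=\Psi(G\cap I\cap[t],y)$ satisfy $\psi_t=\max\{\psi_{t-1},\psi_{t-m}+y_t-A_t\}$ for $t\in G\cap I$, and $\psi_t=\psi_{t-1}$ otherwise. We enumerate them at the starts of the rows, carry them through the scan, and check them at the ends, as we do for the cumulative demands. Each $\psi_t$ is a sum of at most $k$ levels minus an integer between $0$ and $kmd$, so it has $(Hkmd)^{O(k)}$ possible values.

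\textbf{Dispersed instances.} Here $\Psi(G\cap I,y)$ is the sum of $\max_{t\in X}(y_t-A_t)^+$ over the short clusters $X\subseteq I$. We enumerate the first and last periods $s\le s'$ of $X$, where $s'-s<n$. During the scan we check that $s$ and $s'$ are risky, and that no period in $(s-m,s)$ or $(s',s'+m)$ is risky. We also carry the maximum of $(y_t-A_t)^+$ over the risky periods in $[s,s']$. It has at most $1+H(md+1)$ possible values.

So the objective can be evaluated exactly within the claimed time. It is a convex function of $Y$ on the whole space, and it is Lipschitz in the maximum norm with constant $H(h+p+\theta)$. A Lipschitz convex function with an evaluation oracle can be minimized over a rational box to any additive error $\xi>0$ by the ellipsoid method~\cite[Theorem~4.3.13]{GLS}. The number of operations and oracle calls is polynomial in the dimension and in the encoding lengths of the box, the Lipschitz constant and $\xi$. We take $\xi=\eps BH$. Since $H\le m/\gamma$, and both $k$ and $K$ are polynomial in $1/\eps$, the stated running time follows.
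\qed\end{proof}

\end{document}
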